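\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\git}{/\!\!/}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mbar}{\overline{\mathcal M}}

\begin{document}

\title{A mirror theorem for non-reductive GIT quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'erczi and Kirwan \cite{BK} computed the cohomology of a non-reductive GIT quotient by twisting a reductive quotient with an Euler class. We show that this recipe fails for Gromov--Witten invariants, and we prove a mirror theorem which replaces it. The theorem allows orbifold quotients and determines all their genus zero invariants.
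\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mirror theorems compute the genus zero ($g=0$) Gromov--Witten invariants of a space by exhibiting an explicit series, the $I$-function, on its Lagrangian cone. They are available for large classes of GIT quotients by reductive groups. But many moduli problems involve a group $H$ with a non-trivial unipotent radical $U$. Jets of curves and hypersurfaces in toric varieties are standard examples.

When $U$ is graded, B\'erczi, Doran, Hawes and Kirwan constructed projective quotients $X\git H$ \cite{BDHK1,BDHK2}. B\'erczi and Kirwan then showed that an intersection number on $X\git H$ is an intersection number on a reductive quotient of $X$, with one extra factor: the Euler class of a bundle associated with the Lie algebra of $U$ \cite{BK}. This is the tool behind their work on hyperbolicity \cite{BK2}.

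Their formula has the same shape as Martin's formula comparing abelian and non-abelian quotients, and the latter has a quantum version \cite{CKS}. So one may ask for the quantum version of the B\'erczi--Kirwan formula. We know of no earlier general result on the Gromov--Witten invariants of $X\git H$. This article answers the question in genus zero. Twisting by the Euler class turns out to be wrong in general, already for $U=\mathbb G_a$ acting on $\PP^5$, and we give the $I$-function that does lie on the cone.

\subsection*{Non-reductive quotients}

We work over $\CC$. Let
$$H\ =\ U\rtimes(R\times\CC^*),$$
where $U$ is unipotent, $R$ is reductive, and $\CC^*$ acts on $\fu:=\mathrm{Lie}\,U=\bigoplus_{w>0}\fu_w$ with positive weights $w$. Any group with internally graded unipotent radical has this form after a finite central extension, which does not change the quotient variety.

Let $H$ act on a smooth connected projective variety $X$ with an ample linearisation. Let $Z$ be the component of $X^{\CC^*}$ whose attracting set $X^0$ is open, and let $\rho:X^0\to Z$ be the limit map. We write $Z^{ss}$ for the $R$-semistable locus of $Z$ and put $Y:=\rho^{-1}(Z^{ss})$. We assume throughout that $Y\neq UZ^{ss}$ and that ``semistability equals stability'':
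\begin{enumerate}
\item $R$ acts on $Z^{ss}$ with finite stabilisers,
\item $\dim \mathrm{Stab}_U(x)$ is independent of $x\in Y$.
\end{enumerate}
Then $Y$ has a geometric quotient by $U$, see Section \ref{Sect:Deg}. We define
$$B:=[Z^{ss}/R],\qquad X\git H:=\big[\,((Y\smallsetminus UZ^{ss})/U)\,/\,(R\times\CC^*)\,\big].$$
Both are smooth Deligne--Mumford (DM) stacks with projective coarse spaces. If $U$ acts freely on $Y$, then $X\git H=[(Y\smallsetminus UZ^{ss})/H]$. Its coarse space is the quotient for a well-adapted linearisation studied in \cite{BDHK2,BK}.

Let $N=\bigoplus_{w>0}N_w$ be the normal bundle of $Z$. By (2), the cokernel $E^0_w$ of the infinitesimal action $\fu_w\otimes\cO\to N_w$ is a vector bundle on $B$. For a line bundle $L$ on the coarse space of $B$, we put
$$E_w:=E^0_w\otimes L^{-w},\qquad E:=\bigoplus_w E_w,\qquad \cX:=\PP(E)=[(E\smallsetminus 0)/\CC^*],$$
where $\CC^*$ acts on $E_w$ with weight $w$. The stack $\cX$ does not depend on $L$, but $\cO(1)$ is tensored by it. \emph{We fix $L$ so that $\cO(1)$ is nef on $\cX$.} Any sufficiently ample $L$ will do. Let $p:=c_1(\cO(1))$.

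We will see that $X\git H$ deforms to $\cX$, and we use this to identify their orbifold cohomologies. On the inertia stack $IB$ we have $E_w=\bigoplus_{0\le a<1}E_{w,a}$, where the automorphism acts on $E_{w,a}$ by $e^{2\pi ia}$. For $k\in\QQ$, let $\cX_k\subset I\cX$ be the (possibly empty) part where the automorphism acts on $\cO(1)$ by $e^{-2\pi ik}$. Writing $\equiv$ for congruence modulo $\ZZ$, we have
$$\pi_k:\ \cX_k=\PP\Big(\bigoplus_{a\equiv wk}E_{w,a}\Big)\ \longrightarrow\ IB .$$
Hence, with $\delta$ running over the Chern roots of $E_{w,a}$,
\begin{equation}\label{cohomology}
H^*(\cX_k)\ =\ H^*(IB)[p]\,\Big/\prod_{a\equiv wk}\prod_\delta(\delta+wp).
\end{equation}

\subsection*{$g=0$ Gromov--Witten theory}

A \emph{ground ring} $(\Lambda,\fm)$ is an inverse limit of finite dimensional local $\CC$-algebras, with a continuous local homomorphism from the Novikov ring. It may have odd elements, with the usual sign rule. Tensor products with $\Lambda$ are completed, and ``polynomial'' means polynomial in each finite dimensional quotient of $\Lambda$. Curve classes are taken modulo torsion.

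Let $\cY$ be a smooth DM quotient stack with projective coarse space, and let $\Mbar_{0,n}(\cY,\beta)$ be the stack of twisted stable maps \cite{AGV}. The evaluation maps land in the rigidified inertia stack, whose cohomology is $H^*(I\cY)$. The classes $\psi_i$ come from the coarse curves. As in \cite{CCK}, we put $\widetilde{\ev}_{0*}:=\iota_*\circ r\circ\ev_{0*}$, where $\iota$ inverts the automorphism and $r$ is its order. The \emph{Lagrangian cone} $\cL_\cY$ consists of the series
\begin{equation}\label{cone}
z+t(z)+\sum_{n,\beta}\frac{Q^\beta}{n!}\,\widetilde{\ev}_{0*}\left(\frac{\prod_{i=1}^n\ev_i^*t(-\psi_i)}{z-\psi_0}\cap[\Mbar_{0,n+1}(\cY,\beta)]^{vir}\right)
\end{equation}
with \emph{input} $t\in H^*(I\cY)[z]\otimes\fm$. This is the cone of \cite{CG,G2} with the sign of $z$ reversed.

For a bundle $V$ and an invertible multiplicative class $c$, the \emph{$(V,c)$-twisted cone} is defined similarly. One multiplies the virtual class by $c(R\pi_*\ev^*V)$, where $\pi$ is the universal curve, and divides the push forward by $c(V^{inv})$. Here $V^{inv}$ is the invariant part of $V|_{I\cY}$. We denote by $\cL^E_B$ the cone of $B$ twisted by the inverse $\CC^*$-equivariant Euler class of $E$. The equivariant parameter is $\lambda$, so $E_w$ has equivariant Chern roots $\delta+w\lambda$.

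\subsection*{The main result}

Let $\Lambda$ be a ground ring for $B$, and let $f$ be the point of $\cL^E_B$ with an input $t\in H^*(IB)[\lambda,z]\otimes\fm$. We will see that $f$ is a polynomial in $\lambda$. We define
\begin{equation}\label{Ifunction}
I_f\ :=\ \sum_{k\in\QQ_{\ge0}}q^k\,\frac{\pi_k^*f|_{\lambda=p+kz}}{\Pi_k(z)},\qquad
\Pi_k(z):=\prod_{w,a,\delta}\ \prod_{\substack{0<b\le wk\\ b\equiv wk-a}}(\delta+wp+bz).
\end{equation}
The coefficient of $q^k$ is supported on $\cX_k$, so all the exponents lie in $\frac1m\ZZ$ for some $m$. A curve of class $\beta$ in $X\git H$ with image class $d$ in $B$ is given the Novikov weight $Q^dq^{p\cdot\beta}\in\Lambda[\![q^{1/m}]\!]$.

\begin{Thm}\label{Main}
The series $I_f$ lies on the Lagrangian cone of $X\git H$.
\end{Thm}

No information is lost, even in the twisted sectors.

\begin{Thm}\label{Recon}
The series $I_f$ determine all $g=0$ descendant invariants of $X\git H$. If $U$ acts freely on $Y$, these invariants depend only on the linearised action of $R\times\CC^*$ on $X$ and on the $(R\times\CC^*)$-module $\fu$.
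\end{Thm}

Thus the data which determine the cohomology in \cite{BK} also determine the quantum cohomology. Neither the Lie bracket of $\fu$ nor the way $U$ acts plays a role. The dependence is given by an Euler class under a positivity assumption (Proposition \ref{Prop:nef}), but not in general (Proposition \ref{Prop:fail}).

\subsection*{Linear actions}

For a graded unipotent group acting on a projective space we obtain a closed formula. Let $H=U\rtimes\CC^*$ act linearly on $V=\bigoplus_{w\ge0}V_w$, with weights shifted so that $V_0\ne0$. Suppose that $U$ has trivial stabilisers on $B=\PP(V_0)$. We put $n_w:=\dim V_w$ and $m_w:=\dim\fu_w$, and for $w>0$
$$\cQ_w:=\mathrm{coker}\big(\fu_w\otimes\cO_B(-1)\to V_w\otimes\cO_B\big).$$
Below, $w$ runs over the weights with $\cQ_w\neq0$. Let $x_{w,i}$ be the Chern roots of $\cQ_w$ and let $h$ be the hyperplane class of $B$. Let $p_0:=p-c_1(L)$, the class given by the standard character of $\CC^*$, and let $\mathbf 1_k$ be the unit of $H^*(\cX_k)$. For $\nu\in\QQ$ we write
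$$(x)_\nu:=\frac{\prod_{b\le\nu,\ b\equiv\nu}(x+bz)}{\prod_{b\le0,\ b\equiv\nu}(x+bz)}.$$
For a tuple $\mathbf d=(d,d_{w,i})$ of non-negative integers with sum $|\mathbf d|$, let
$$C_{\mathbf d}:=\frac1{(h)_d^{\,n_0}}\prod_w\left(\prod_{i\ne j}(x_{w,i}-x_{w,j})_{d_{w,i}-d_{w,j}}\prod_i\frac{(x_{w,i}+h)^{m_w}_{d_{w,i}+d}}{(x_{w,i})^{n_w}_{d_{w,i}}}\right),$$
and let $y^{\mathbf d}:=y_0^d\prod_{w,i}y_w^{d_{w,i}}$.

\begin{Thm}\label{Linear}
Give a curve of degrees $(d,k)$ with respect to $(h,p_0)$ the Novikov weight $(y_0\prod_wy_w^{m_w})^dq^k$. Then
$$I\ =\ z\sum_{\mathbf d}\sum_{k\ge-|\mathbf d|}y^{\mathbf d}q^k\,\frac{C_{\mathbf d}\ \mathbf 1_k}{\prod_{w,i}(x_{w,i}+h+wp_0)_{d_{w,i}+d+wk}},$$
as a series in $y_0/q$, $y_w/q$ and $q^{1/m}$, lies on the Lagrangian cone of $\PP(V)\git H$.
\end{Thm}

As usual, the denominators $x_{w,i}-x_{w,j}$ cancel in the sum. One example is the reparametrisation group acting on $l$-jets of curves through $0\in\CC^n$. There $n_0=n$, and $n_w=n$, $m_w=1$ for $0<w<l$.

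\subsection*{Plan of the paper}

In Section \ref{Sect:Deg} we deform $X\git H$ to $\cX$. Section \ref{Sect:Op} provides two operations on Lagrangian cones. In Section \ref{Sect:Rec} we realise $\cX$ as the divisor at infinity of $E$ and obtain a recursion relation by localisation. In Section \ref{Sect:Poly} we clear the poles of that relation. The result is a polynomial in $\lambda$, and $I_f$ appears on evaluating it at the last pole. Theorems \ref{Recon} and \ref{Linear} are proved in Section \ref{Sect:App}.

\subsection*{Relationship to previous works}

The existence of the quotient by $U$ under hypotheses like (2) is the $\hat U$-theorem of \cite{BDHK1,BDHK2}. The weighted projective fibration over $Z$ also underlies the computation of Betti numbers in \cite{BK}. Section \ref{Sect:Deg} adds the algebraic deformation that we need.

Mirror theorems for toric bundles built from line bundles are due to Brown \cite{Br} and, for stacks, to Jiang, Tseng and You \cite{JTY}. Our bundles $E_w$ are cokernels and usually do not split. The substitution $\lambda=p+kz$ is an idea of Iritani and Koto \cite{IK}. They proved that \eqref{Ifunction} lies on the cone of $\PP(E)$ when $B$ is a variety and all weights are $1$. See \cite{Ko,CKo} for toric and flag bundles over varieties.

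The statement for $\PP(E)$ is an orbifold instance of the reduction conjecture of Iritani and Sanda \cite{I}. It is closely related to the recent work \cite{QK} on reductive quotients, which we do not use. The proof in \cite{IK} relies on convexity, which is not available with weights, and our argument is different. Its localisation step follows Givental \cite{G1} and Brown \cite{Br}. Polynomiality in an auxiliary equivariant parameter was used by Wang \cite{Wa} to avoid convexity in another setting.

\section{Degeneration of the quotient}\label{Sect:Deg}

\begin{Prop}\label{Prop:deg}
There is a smooth proper family of DM stacks over $B\times\mathbb A^1$, with a relatively ample line bundle $\cO(1)$, which restricts to $X\git H$ over $B\times\{1\}$ and to $\cX$ over $B\times\{0\}$.
\end{Prop}

\begin{proof}
\emph{Step 1.} We construct $Y/U$ locally over $Z^{ss}$. Conjugation by $\CC^*$ contracts $U$ to the identity. Hence $Y$ is $U$-stable and $\rho$ is $U$-invariant.

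By \cite{BB}, each point of $Z^{ss}$ has a connected affine neighbourhood $Z_0$ with $Y_0:=\rho^{-1}(Z_0)\cong Z_0\times A$, where $A$ is a representation of $\CC^*$ with positive weights. After shrinking $Z_0$, we find a graded subspace $A'\subset A$ complementary to the image of $\fu$ at every point of $Z_0$. Put $S:=Z_0\times A'$, and consider the $\CC^*$-equivariant map
$$\alpha:U\times S\longrightarrow Y_0,\qquad (u,x)\longmapsto ux .$$
The action contracts $U\times S$ to $\{1\}\times Z_0$, and $\alpha$ is smooth along this locus. The non-smooth locus is closed and invariant, so it is empty. The image of $\alpha$ is open, invariant and contains $Z_0$, so $\alpha$ is surjective.

Let $s$ be the dimension in (2). The variety $\alpha^{-1}(S)$ is smooth of dimension $\dim S+s$. It is contracted to $\{1\}\times Z_0$, so it is connected and hence irreducible. It contains the closed subset $\{(u,x):ux=x\}$, which has the same dimension, so the two coincide. Thus every $U$-orbit in $Y_0$ meets $S$ exactly once. The projection $U\times S\to S$ therefore descends along the smooth surjection $\alpha$ to a smooth geometric quotient $Y_0\to S$.

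\emph{Step 2.} The local quotients glue to $Y/U=\mathrm{Spec}_{Z^{ss}}\cA$, where $\cA=(\rho_*\cO_Y)^U$. This is an $R$-equivariant graded algebra, locally polynomial on generators of positive degrees. The preimage in $Y$ of the zero section is $UZ^{ss}$. Regarding $\cA$ as an algebra on $B$, we conclude that $X\git H$ is the stacky $\mathrm{Proj}$ of $\cA$. The ideal $\cA_+$ of the zero section satisfies $\cA_+/\cA_+^2=\bigoplus_w(E_w^0)^\vee$.

Consider the Rees algebra $\bigoplus_{n\in\ZZ}\cA_+^n\epsilon^{-n}$, where $\cA_+^n=\cA$ for $n\le0$, with the grading of $\cA$ and $\deg\epsilon=0$. If $\xi_i$ are local homogeneous coordinates for $\cA$, then the Rees algebra is the polynomial algebra over $\cO_B[\epsilon]$ on the $\xi_i/\epsilon$. Its stacky $\mathrm{Proj}$ is thus a locally trivial bundle of weighted projective stacks over $B\times\mathbb A^1$. At $\epsilon=1$ the algebra is $\cA$, and at $\epsilon=0$ it is $\mathrm{Sym}(\cA_+/\cA_+^2)$. We equip the family with its tautological line bundle tensored by $L$.
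\end{proof}

Parallel transport identifies the cohomologies of the two inertia stacks, compatibly with $p$ and with pullback from $IB$. By deformation invariance, $X\git H$ and $\cX$ have the same Gromov--Witten invariants in every genus. So we work with $\cX$ from now on.

\section{Operations on the cone}\label{Sect:Op}

We recall the structure of a Lagrangian cone $\cL=\cL_\cY$ from \cite{CG,G2,T}. Put $\mathsf H:=H^*(I\cY)$. For $\tau\in\mathsf H\otimes\fm$ there is an invertible operator $S_\tau=1+O(z^{-1})$ with
$$S_\tau1=1+\tau/z+O(z^{-2}),\qquad z\partial_vS_\tau=S_\tau\circ(v\star_\tau).$$
The points of $\cL$ are the series $zS_\tau v$ with $v\in1+\mathsf H[z]\otimes\fm$. The tangent space at such a point is $S_\tau(\mathsf H[z]\otimes\Lambda)$. A tangent vector is determined by its polynomial part in $z$.

The next lemma is due to Coates and Givental \cite{CG}, see also \cite{CCIT,G3}.

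\begin{Lemma}\label{Lem:flow}
Let $F$ be a point of $\cL$ over $\Lambda[\![x_1,\dots,x_l]\!]$, and let $\Phi\in\epsilon\,\CC[z,z\partial_{x_1},\dots,z\partial_{x_l}][\![\epsilon]\!]$. Then $e^{\Phi/z}F$ lies on $\cL$.
\end{Lemma}

\begin{proof}
For a family $F=zS_{\tau(x)}v(x)$, the operators $z\partial_{x_i}$ preserve the family of tangent spaces, and $F/z$ belongs to it. So $z^{-1}\Phi'F$ is tangent to $\cL$ at $F$, where $\Phi'=\partial_\epsilon\Phi$.

Solving order by order in $\epsilon$, we find a family $F_\epsilon$ on $\cL$ with $F_0=F$ such that $\partial_\epsilon F_\epsilon$ and $z^{-1}\Phi'F_\epsilon$ have the same polynomial part. Both are tangent vectors, so they are equal. Hence $F_\epsilon=e^{\Phi/z}F$.
\end{proof}

If $F=\sum_kq^kF_k$ lies on $\cL_\cX$, then so does $\sum_kq^ke^{x(p+kz)/z}F_k$ by the divisor equation. So Lemma \ref{Lem:flow} remains true when $\Phi$ also involves the operator
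$$D:=p+zq\partial_q ,$$
which multiplies $F_k$ by $p+kz$.

\begin{Lemma}[Substitution]\label{Lem:subs}
Let $G=\sum_kq^kG_k(\lambda)$ be a family of points of $\cL_\cX$ which is polynomial in $\lambda$. Then $\sum_kq^kG_k(p+kz)$ lies on $\cL_\cX$.
\end{Lemma}

\begin{proof}
We regard $\lambda$ as a formal variable, apply Lemma \ref{Lem:flow} with $\Phi=\epsilon D\,z\partial_\lambda$, and put $\lambda=0$. This shows that $\sum_kq^kG_k(\epsilon(p+kz))$ lies on the cone. The equation expressing this fact is polynomial in $\epsilon$, so we may put $\epsilon=1$.
\end{proof}

For $k\ge0$ we write
$$\Theta_k:=\prod_{0<b\le k,\ b\equiv k}(p-\lambda+bz).$$
This product has $\lceil k\rceil$ factors. Let $\cL_\cX^{tw}$ be the cone of $\cX$ twisted by the inverse Euler class of $\cO(1)$, with equivariant first Chern class $p-\lambda$. Its points have coefficients in $H^*(I\cX)[z^{\pm1}](\!(\lambda^{-1})\!)$.

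\begin{Lemma}[Untwisting]\label{Lem:untw}
Let $F=\sum_{k\ge0}q^kF_k$ lie on $\cL^{tw}_\cX$, with $F_k$ supported on $\cX_k$. Then $\sum_kq^k\Theta_kF_k$ lies on $\cL_\cX$.
\end{Lemma}

\begin{proof}
We run the argument of \cite[Section 4]{CCIT} backwards. Let $c$ be the multiplicative class given on a Chern root $x$ by
$$(1-x/\lambda)^{-1}=e^{s(x)},\qquad s(x)=\sum_{n\ge1}s_nx^n/n! .$$
The inverse Euler class is $(-\lambda)^{-\mathrm{rank}}c$.

Consider a term of $F_k$ whose insertions come from the coefficients of $q^{k_1},\dots,q^{k_n}$ in the input. The curve has degree $k-\sum k_i$. The ages of $\cO(1)$ are $\lceil k_i\rceil-k_i$ at the insertions and $k-\lfloor k\rfloor$ at the marking $0$. By Riemann--Roch,
$$\mathrm{rank}\,R\pi_*\ev^*\cO(1)-\mathrm{rank}\,\cO(1)^{inv}\ =\ \lceil k\rceil-\sum_i\lceil k_i\rceil .$$
So $F':=\sum_kq^k(-\lambda)^{\lceil k\rceil}F_k$ lies on the $(\cO(1),c)$-twisted cone.

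Let $B_j$ be the Bernoulli numbers, with $B_1=-\frac12$, and let $s_0=s_{-1}=0$. The series
$$\gamma(x):=\sum_{i,j\ge0}s_{i+j-1}\frac{B_j}{j!}\frac{x^i}{i!}(-z)^{j-1}$$
satisfies $\gamma(x-z)-\gamma(x)=s(x)$ and $z\gamma\in\lambda^{-1}\CC[x,z][\![\lambda^{-1}]\!]$. Tseng's quantum Riemann--Roch theorem \cite{T}, in the form given in \cite[Section 4]{CCIT}, states that the $(\cO(1),c)$-twisted cone is $\Delta\cL_\cX$. Here $\Delta$ multiplies a sector on which $\cO(1)$ has age $a$ by $e^{\gamma(p-az)}$.

By Lemma \ref{Lem:flow}, $e^{\gamma(D)}\Delta^{-1}F'$ lies on $\cL_\cX$. Strictly speaking, we apply both results with the $\lambda^{-1}$ in $s$ as an independent formal variable, and then specialise. This converges $\lambda^{-1}$-adically, since in a finite dimensional quotient of the ground ring every expression has bounded degree in the input of $F'$.

On $\cX_k$ we have $a=\lceil k\rceil-k$, and therefore
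$$e^{\gamma(p+kz)-\gamma(p-az)}\ =\prod_{0<b\le k,\ b\equiv k}e^{-s(p+bz)}\ =\ (-\lambda)^{-\lceil k\rceil}\Theta_k .$$
Hence $e^{\gamma(D)}\Delta^{-1}F'=\sum_kq^k\Theta_kF_k$.
\end{proof}

\section{Recursion relation}\label{Sect:Rec}

\subsection{The compactification}

Let $W:=\PP(E\oplus\cO)$, where $\cO$ has weight $1$. It is the union of the total space of $E$ and the divisor $\cX$. The bundle $\cO(1)=\cO(\cX)$ is nef on $W$, because it is nef on $\cX$.

Let $\mathbf T=\CC^*$ act on $W$ by scaling the summand $\cO$ with weight $-1$. The fixed loci are $B$ and $\cX$. Their normal bundles have equivariant Chern roots $\delta+w\lambda$ and $p-\lambda$, respectively. The equivariant class $P:=c_1(\cO(1))$ satisfies
\begin{equation}\label{Prestrict}
P|_B=\lambda,\qquad P|_\cX=p .
\end{equation}

The part of $IW$ on which $\cO(1)$ has age zero is the bundle $\PP(E^{inv}\oplus\cO)$ over $IB$. We pull back the input $t$ of $f$ to this part and extend it by zero. Let
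$$F=\sum_{k\ge0}q^kF^{(k)}$$
be the $\mathbf T$-equivariant series \eqref{cone} for $W$ with this input. Let $F_k$ be the restriction of $F^{(k)}$ to $I\cX$.

The degree of a line bundle on a twisted curve is congruent to the sum of its ages at the markings. So in degree $k$, the age of $\cO(1)$ at the marking $0$ is congruent to $k$. After applying $\iota$, we see that \emph{$F_k$ is supported on $\cX_k$}.

\subsection{Localisation}

We put $z_j:=(\lambda-p)/j$.

\begin{Prop}\label{Prop:rec}
\
\begin{enumerate}
\item We have
\begin{equation}\label{rec}
F_k\ =\ A_k+\sum_{0<j\le k,\ j\equiv k}\frac{R_{k,j}}{p-\lambda+jz},
\end{equation}
where $A_k$ is a Laurent polynomial in $\lambda$ and $z$, and $R_{k,j}$ is a Laurent polynomial in $\lambda$ alone.
\item For $k>0$, we have
$$R_{k,k}\ =\ \frac{\pi_k^*f|_{z=z_k}}{\Pi_k(z_k)\prod_{0<b<k,\ b\equiv k}(p-\lambda+bz_k)} .$$
\item The $\lambda^{-1}$-expansion of $\sum_kq^kF_k$ lies on $\cL^{tw}_\cX$.
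\item The restriction of $F^{(0)}$ to $IB$ is $f$.
\end{enumerate}
\end{Prop}

\begin{proof}
We use virtual localisation \cite{GP}. A $\mathbf T$-fixed stable map consists of \emph{vertices}, mapping into $B$ or $\cX$, and \emph{edges}, covering orbits which join $B$ to $\cX$. Edges have positive $\cO(1)$-degree, and vertices have non-negative degree by nefness.

A node over a fixed locus contributes the inverse Euler class of its smoothing, the Euler class of the invariant normal bundle, and the diagonal of the rigidified inertia stack \cite[Section 5]{AGV}. For a node of order $r$, the first factor is $r/(-\psi-\psi')$. This $r$ is the one built into $\widetilde{\ev}_*$. Hence a subcurve attached at a node enters through its own contribution to \eqref{cone}, restricted to the fixed locus and evaluated at $z=-\psi$. Here $\psi$ is the cotangent class of the other branch.

\emph{Step 1.} We describe the stack $M_j$ of edges of degree $j$, with both ends marked. We identify the complement of the two ends with $\CC^*$, so that the coordinate $\zeta$ vanishes at the end on $B$. Over a point of $B$ with automorphism group $\Gamma$, the edge is given by a monodromy $g\in\Gamma$ and a multivalued section
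$$\zeta\longmapsto(\zeta^{wj}v_w)_w,\qquad 0\ne v\in\bigoplus_{a\equiv wj}E_{w,a}.$$
Let $C(g)$ be the centraliser of $g$. The reparametrisation $\zeta\mapsto e^y\zeta$ multiplies $v_w$ by $e^{wjy}$. So $M_j$ and the rigidification of $\cX_j$ are, locally over $B$, quotients of the same space of vectors $v$ by the groups
$$(C(g)\times\CC)/\langle(g^{-1},2\pi i)\rangle\quad\text{and}\quad(C(g)\times\CC^*)/\langle(g^{-1},e^{2\pi ij})\rangle .$$
The homomorphism $y\mapsto e^{jy}$ from the first group to the second is surjective. Its kernel is generated by $(1,2\pi i/j)$ and has order $rj$, where $r$ is the order of $(g^{-1},e^{2\pi ij})$. Thus the evaluation at the end on $\cX$ has degree $1/(rj)$. In other words, $H^*(M_j)=H^*(\cX_j)$ and $\widetilde{\ev}_*$ is multiplication by $1/j$.

\emph{Step 2.} We compute the contribution of an edge of degree $j$ carrying the marking $0$ at its end on $\cX$. The edge meets $\cX$ to order $j$, so $p-\lambda=-j\psi_0$. Hence $\psi_0=z_j$, and the tangent line at the other end also has class $z_j$. By Step 1 we get the factor
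$$\frac1j\cdot\frac1{z-z_j}\ =\ \frac1{p-\lambda+jz}.$$

For the virtual normal bundle we use the Euler sequence
$$0\to\cO\to\bigoplus_wE_w\otimes\cO(w)\ \oplus\ \cO(\cX)\to T_{W/B}\to0 .$$
These bundles have no $H^1$ on an edge. The pullback of $T_B$ has no $H^1$ either, and its $H^0$ is $\mathbf T$-fixed. A Chern root $\delta$ of $E_{w,a}$ gives the sections $\zeta^c$ with $c\equiv a$ and $0\le c\le wj$. Their classes are
$$\delta+w\lambda-cz_j=\delta+wp+bz_j,\qquad b=wj-c .$$
They are moving exactly when $b>0$, and the product of the moving ones is $\Pi_j(z_j)$.

Similarly, the moving sections of $\cO(\cX)$ have classes $p-\lambda+bz_j$ with $0\le b<j$ and $b\equiv j$. The factor with $b=0$ occurs exactly when $j\in\ZZ$. It cancels against the Euler class of the normal bundle of $\cX_j$ in $IW$, which appears when we restrict the push forward. So the edge contributes
\begin{equation}\label{edge}
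\frac1{p-\lambda+jz}\cdot\frac1{\Pi_j(z_j)\prod_{0<b<j,\ b\equiv j}(p-\lambda+bz_j)} .
\end{equation}
This is multiplied by the contribution of the rest of the curve, which does not involve $z$.

\emph{Step 3.} We prove (1), (2) and (4). Let $A_k$ collect the terms $z+t$ and the fixed loci where the marking $0$ lies on a vertex in $\cX$. On these loci $\psi_0$ is nilpotent, so $A_k$ is a Laurent polynomial. On every other locus contributing to $F_k$, the marking lies on an edge of some degree $j$. Comparing ages gives $j\equiv k$, and nefness gives $j\le k$. This proves (1).

A connected fixed curve of degree $0$ which meets $B$ has no edges, so it lies in $B$. Its virtual normal bundle is $R\pi_*\ev^*E$. This proves (4).

If $j=k$, the rest of the curve is of this kind, and there are three cases for the end of the edge on $B$. If it is not a special point, the extra infinitesimal automorphism gives the factor $z_k$. If it is a marking, we get $t(z_k)$. If it is a node, we get the remaining terms of $f$ at $z=z_k$. The sum is $\pi_k^*f|_{z=z_k}$, and \eqref{edge} gives (2).

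\emph{Step 4.} Consider a vertex in $\cX$ which carries the marking $0$. It contributes the virtual class of a moduli space of maps to $\cX$, twisted as in the definition of $\cL^{tw}_\cX$. Each of its other special points is either a marking, or a node at which a subcurve beginning with an edge is attached. The sum over all the possibilities is
$$t^+(z):=\pi_0^*t(z)+\sum_{k,j}\frac{q^kR_{k,j}}{p-\lambda+jz}$$
evaluated at $z=-\psi$. The $\lambda^{-1}$-expansion of $t^+$ involves only non-negative powers of $z$. So $\sum_kq^kF_k$ is the point of $\cL^{tw}_\cX$ with input $t^+$, which proves (3).
\end{proof}

\section{Polynomiality and proof of Theorem \ref{Main}}\label{Sect:Poly}

The series $F$ is defined by proper push forwards. So the coefficients of its $z^{-1}$-expansion lie in $H^*_{\mathbf T}(IW)$ \emph{without inverting $\lambda$}. In particular, $f$ is a polynomial in $\lambda$ by Proposition \ref{Prop:rec}(4), as claimed in the introduction. We put
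$$G_k(\lambda):=\Theta_kF_k,\qquad G:=\sum_kq^kG_k .$$

\begin{Prop}\label{Prop:poly}
The series $G$ is a family of points of $\cL_\cX$ which is polynomial in $\lambda$.
\end{Prop}

\begin{proof}
Every denominator in \eqref{rec} is a factor of $\Theta_k$. So $G_k$ is a Laurent polynomial in $\lambda$ and $z$. It therefore equals its own $z^{-1}$-expansion, which has no negative powers of $\lambda$.

It also equals its own $\lambda^{-1}$-expansion. By Proposition \ref{Prop:rec}(3) and Lemma \ref{Lem:untw}, $G$ satisfies the equation of $\cL_\cX$ over $\CC(\!(\lambda^{-1})\!)$. Both sides of that equation are polynomial in $\lambda$, so it holds over $\CC[\lambda]$.
\end{proof}

\begin{Prop}\label{Prop:value}
For all $k\ge0$, we have $G_k(p+kz)=\pi_k^*f|_{\lambda=p+kz}/\Pi_k(z)$.
\end{Prop}

\begin{proof}
Suppose that $k>0$. Since $p$ is nilpotent, $\lambda\mapsto p+kz$ defines a ring homomorphism
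$$H^*(\cX_k)[\lambda^{\pm1},z^{\pm1}]\longrightarrow H^*(\cX_k)[z^{\pm1}].$$
It sends $p-\lambda+kz$ to $0$ and $z_k$ to $z$. We multiply \eqref{rec} by $\Theta_k$ and apply this homomorphism. The only surviving term is the image of
$$R_{k,k}\prod_{0<b<k,\ b\equiv k}(p-\lambda+bz),$$
and Proposition \ref{Prop:rec}(2) gives the result.

Suppose that $k=0$. The series $F^{(0)}$ is supported on $\PP(E^{inv}\oplus\cO)$, whose equivariant cohomology is generated by $P$ over $H^*(IB)[\lambda]$. So each coefficient of $F^{(0)}$ has the form $\varphi(P,\lambda)$, for a polynomial $\varphi$ over $H^*(IB)$. By \eqref{Prestrict}, the corresponding coefficients of $f$ and $G_0$ are $\varphi(\lambda,\lambda)$ and $\varphi(p,\lambda)$. Both become $\varphi(p,p)$ at $\lambda=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Proposition \ref{Prop:poly} and Lemma \ref{Lem:subs}, the series $\sum_kq^kG_k(p+kz)$ lies on $\cL_\cX$. By Proposition \ref{Prop:value}, this series is $I_f$. By Proposition \ref{Prop:deg}, $\cL_\cX$ is the cone of $X\git H$.
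\end{proof}

\section{Applications}\label{Sect:App}

\subsection{Reconstruction}

\begin{proof}[Proof of Theorem \ref{Recon}]
By \eqref{cohomology}, $H^*(I\cX)$ has a basis of classes $e_i=\pi_{k_i}^*(\gamma_i)\,p^{l_i}$ with $0\le k_i<1$ and $\gamma_i\in H^*(IB)$. We take the input $t=\sum_ix_i\phi_i$, where the $x_i$ are formal variables and
$$\phi_i:=\gamma_i\,(\lambda-k_iz)^{l_i}\prod_{w,a,\delta}\ \prod_{\substack{0\le c<wk_i\\ c\equiv a}}(\delta+w\lambda-cz).$$
Let us put $\lambda=p+kz$ in $\pi_k^*\phi_i$. For $k<k_i$, the factors with $c=wk$ multiply to the relation in \eqref{cohomology}, so we get zero. For $k=k_i$ we get $e_i\Pi_{k_i}(z)$. Moreover $\partial_{x_i}f=\phi_i$ modulo $Q$ and $x$.

Choose an ample line bundle $M$ on the coarse space of $B$. We make the injective substitution $Q^d\mapsto Q^dq^{M\cdot d}$, $x_i\mapsto qx_i$ in $I_f$, and call the result $I$. Then
$$\partial_{x_i}I\ =\ q^{k_i+1}\big(e_i+O(\fm)\big),$$
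where $\fm$ is now the maximal ideal of $\CC[\![Q,x,q^{1/m}]\!]$. By Theorem \ref{Main}, we can write $I=zS_\tau v$. Differentiating gives
\begin{equation}\label{deriv}
\partial_{x_i}I=S_\tau\big(\partial_{x_i}\tau\star_\tau v+z\partial_{x_i}v\big).
\end{equation}
Since $S_\tau$ is invertible and $q$ is not a zero divisor, the vectors $q^{-k_i-1}\partial_{x_i}I$ lie in the tangent space at $I$. They reduce to the $e_i$ modulo $\fm$, so they generate it. The tangent space in turn determines $S_\tau$, because $S_\tau e_i$ is its unique vector with polynomial part $e_i$. So $I$ determines $\tau(x)$ and $J(\tau(x))$, where $J(\tau)=zS_\tau1$.

It remains to show that a formal series $g(\tau)$ with $g(\tau(x))=0$ is zero. Applying $S_\tau^{-1}$ to \eqref{deriv} and putting $z=0$, we see that the Jacobian matrix of $\tau(x)$ is the product of $\mathrm{diag}(q^{k_i+1})$ and an invertible matrix. By the chain rule and induction, all partial derivatives of $g$ vanish at $\tau(x)$. So the Taylor series of $g$ at $\tau(0)$ vanishes, and $g=0$. Hence $J(\tau)$ is determined. The topological recursion relations then determine all $g=0$ descendant invariants.

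By \cite{T}, the series $f$ is determined by the $g=0$ theory of $B$ and the Chern characters of the $E_{w,a}$. These Chern characters also determine $H^*(I\cX)$ with its pairing, and the factors $\Pi_k$. If $U$ acts freely, then $E_w^0=N_w-\fu_w$ in the $K$-theory of $B$. This proves the second statement.
\end{proof}

\subsection{Comparison with the reductive quotient}

Let $H=U\rtimes\CC^*$, with $U$ acting freely on $Y$. Our results apply to $X\git\CC^*$ as well, with $N$ in place of $E^0$. On this quotient, $\fu$ defines the bundle $\bigoplus_w\cO(w)^{\oplus m_w}$, where $m_w=\dim\fu_w$ and $L$ is trivial. By \eqref{cohomology}, the orbifold cohomology of $X\git H$ is a quotient of that of $X\git\CC^*$. We denote the projection by $\kappa$.

\begin{Prop}\label{Prop:nef}
Suppose that $\cO(1)$ is nef on both $\PP(N)$ and $\PP(E)$ for trivial $L$. If $\sum_kq^kI_k$ is the series \eqref{Ifunction} of $X\git\CC^*$ for some input, then
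$$\sum_kq^k\,\kappa(I_k)\prod_w\ \prod_{0<b\le wk,\ b\equiv wk}(wp+bz)^{m_w}$$
lies on the Lagrangian cone of $X\git H$.
\end{Prop}

\begin{proof}
The bundles $N$ and $E$ on $B=Z$ differ by the trivial bundle with fiber $\fu$. In genus zero, the two factors by which a trivial bundle twists \eqref{cone} cancel. So the same input gives the same $f$ for $N$ and $E$. The displayed product is the ratio of the two factors $\Pi_k$, and the claim follows from Theorem \ref{Main}.
\end{proof}

This is the modification that the B\'erczi--Kirwan formula suggests. Without the assumption on $\cO(1)$, no twisting need work.

\begin{Prop}\label{Prop:fail}
There is an action of $H=\mathbb G_a\rtimes\CC^*$ on $X=\PP^5$ such that $X\git H$ has a non-zero $g=0$ invariant in a degree in which $X\git\CC^*$ has no curves. Here degrees are compared by means of $\kappa$.
\end{Prop}

\begin{proof}
Let $V=V_0\oplus V_1=\CC^3\oplus\CC^3$, and let $u\in\mathbb G_a$ act by $(v_0,v_1)\mapsto(v_0,v_1+uv_0)$. Then $X\git\CC^*=\PP^2\times\PP^2$, while $X\git H$ is the variety of flags $\langle v_0\rangle\subset\langle v_0,v_1\rangle\subset\CC^3$. The map $\kappa$ takes the two hyperplane classes to the first Chern classes of the duals of $\langle v_0\rangle$ and $\langle v_0,v_1\rangle/\langle v_0\rangle$.

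The flags with a fixed plane form a rational curve of bidegree $(1,-1)$. Exactly one such curve passes through each point, so the invariant with one point insertion in this class is $1$. No curve in $\PP^2\times\PP^2$ has this bidegree.
\end{proof}

\subsection{Linear actions}

\begin{proof}[Proof of Theorem \ref{Linear}]
Here $N_w=V_w\otimes\cO_B(1)$, so $E_w^0=\cQ_w(1)$. Let $\mathrm{Gr}_w$ be the Grassmannian of quotients of $V_w$ of rank $n_w-m_w$, and let $M:=B\times\prod_w\mathrm{Gr}_w$. We also write $\cQ_w$ for the universal quotient bundles on $M$.

The compositions $\fu_w\otimes\cO(-1)\to V_w\otimes\cO\to\cQ_w$ form a section of the globally generated bundle $K:=\bigoplus_w\cQ_w(1)^{\oplus m_w}$. Over each point of $B$, this section vanishes at exactly one reduced point. So it is transverse, and its zero locus is a copy of $B$ on which the two meanings of $\cQ_w$ agree. A line in $B$ has degree $m_w$ on $\det\cQ_w$.

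We take $L:=\cO_B(1)\otimes\bigotimes_w\det\cQ_w$. Then $E_w=\cQ_w(1)\otimes L^{-w}$ extends to $M$, and its dual is globally generated. So $\cO(1)$ is nef on $\cX$.

The total space of $E$ over $M$ is the GIT quotient of a vector space by $\CC^*\times\prod_wGL(n_w-m_w)$. Indeed, the weights of its fibers have non-positive coordinates, so they do not affect semistability. The maximal tori of the groups $GL(V_w)$, $w\ge0$, together with the scalings of the $E_w$, act with isolated fixed points and isolated one-dimensional orbits.

For such a quotient, the quasimap $I$-function twisted by the Euler class of a convex homogeneous bundle lies on the corresponding twisted cone \cite[Section 7.3]{CK}. This $I$-function is given by the abelianisation formula of \cite{BCK,We}. We apply these results to $K$, and specialise the equivariant parameters so that only $\lambda$ remains.

By \cite{KKP}, the Euler class of $\pi_*\ev^*K$ cuts out the virtual class of maps to $B$. Hence restriction to $B$ takes the twisted cone into $\cL_B^E$. We conclude that
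$$f\ =\ z\sum_{\mathbf d}\tilde y^{\,\mathbf d}\,\frac{C_{\mathbf d}}{\prod_{w,i}(\delta_{w,i}+w\lambda)_{\nu_{w,i}}}$$
lies on $\cL^E_B$, where
$$\delta_{w,i}=x_{w,i}+h-wc_1(L),\qquad\nu_{w,i}=d_{w,i}+d-w|\mathbf d| ,$$
and a line in $B$ has Novikov weight $\tilde y_0\prod_w\tilde y_w^{m_w}$. Since $\nu_{w,i}\le0$, the input of $f$ is polynomial in $\lambda$, and Theorem \ref{Main} applies.

In the coefficient of $q^{k'}$ of $I_f$, we use the identity
$$(\delta+wp+wk'z)_\nu\,(\delta+wp)_{wk'}=(\delta+wp)_{\nu+wk'}\qquad(\nu\in\ZZ),$$
together with $\delta_{w,i}+wp=x_{w,i}+h+wp_0$. Putting $k=k'-|\mathbf d|$ and $y=q\tilde y$, we obtain the series in the statement.
\end{proof}

\begin{Rmk}
Let us check the formula on the example of Proposition \ref{Prop:fail}. By homogeneity, $I=e^{(y_0+y_1)/(qz)}J$, where $J$ is the small $J$-function of the flag variety. The curves of bidegree $(1,-1)$ have Novikov weight $y_0y_1q^{-2}$. The coefficient of this monomial in $I/z$ has $H^0$-component $2/z^2$, of which $1/z^2$ comes from the exponential. The remaining $1/z^2$ records the invariant that $\PP^2\times\PP^2$ does not see.
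\end{Rmk}

\end{document}
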